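\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\mcL}{\mathcal{L}}

\title{Arithmetically Cohen--Macaulay sets of points\\ and multipartite uniform clutters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the arithmetically Cohen--Macaulay (ACM) finite sets of points in every multiprojective space $\PP^{n_1}\times\cdots\times\PP^{n_d}$. The criterion is a single equality between $\delta$-invariants of sets of points in ordinary projective spaces. When at most one factor has dimension greater than one, we turn it into a geometric condition on unions and intersections of fibers. We show that no condition of that kind exists in any other multiprojective space, and that products of planes already contain the general problem. As an application, the edge ideal of a $d$-partite $d$-uniform clutter has a linear resolution if and only if every realization of the clutter, in every multiprojective space, is ACM. We also prove that the inclusion property of Favacchio and Migliore implies the ACM property for any number of factors.
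\end{abstract}

\section{Introduction}

The coordinate ring of a finite set of points in a projective space is always Cohen--Macaulay. For a finite set $X\subseteq \PP^{n_1}\times\cdots\times\PP^{n_d}$ the coordinate ring has dimension $d$, and its depth may be smaller. The set is called {\it arithmetically Cohen--Macaulay}, or {\it ACM}, if the depth is $d$. Describing the ACM sets is one of the basic problems about points in multiprojective spaces. It is recorded as open in the appendix of \cite{Nem}, where its special case $n_1=\cdots=n_d=1$ is used to study linear resolutions of edge ideals.

In $\PP^1\times\PP^1$ there are several answers, see \cite{GMR} and \cite[Chapter 4]{GVT-book}. E.~Guardo and A.~Van Tuyl showed that their natural generalizations fail in other spaces \cite{GVT}. For $(\PP^1)^{\times d}$, a criterion called the $(\star_d)$-property was given in \cite{FGM} and restated for clutters in \cite[Proposition 5.2]{Nem}. It is valid for $d\le 3$, but an example of G.~Fl{\o}ystad shows that it is not sufficient for $d=4$, see \cite{FGM-cor}. A homological criterion for the corresponding clutters was obtained in \cite{FlGM}. For factors of higher dimension, partial results are due to G.~Favacchio and J.~Migliore \cite{FM}.

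In this article we treat all multiprojective spaces. For a finite set $Y$ in an ordinary projective space, with Hilbert function $H_Y$, put
\[
\delta(Y)=\sum_{s\ge 0}\bigl(|Y|-H_Y(s)\bigr).
\]
A {\it fiber} of $X$ is obtained by fixing all coordinates but one, so it lies in some $\PP^{n_i}$. Choose a product of affine charts containing $X$, and let $X^\flat$ be the same set regarded in $\Aff^{N}\subseteq\PP^{N}$, where $N=n_1+\cdots+n_d$. In Theorem \ref{thm-main} we prove that
\[
\delta(X^\flat)\ \ge \sum_{Y\text{ a fiber of }X}\delta(Y),
\]
{\it with equality if and only if $X$ is ACM}. The rest of the article determines how far this criterion can be made combinatorial.

\subsection*{Factors of dimension one}
Theorem \ref{thm-line} removes a factor $\PP^1$ from the problem, whatever the other factors are. The set $\bigcup_v\{p_v\}\times Y_v$, with distinct $p_v\in\PP^1$, is ACM if and only if all sets $L,L'$ built from the $Y_v$ by unions and intersections are ACM and satisfy $I_L+I_{L'}=I_{L\cap L'}$. This settles the case of $\PP^1\times\PP^n$, whose study was begun in \cite{FM}. For general points of $\PP^n$ the condition says that certain Gale--Ryser inequalities are equalities (Corollary \ref{cor-gale}). Theorem \ref{thm-tame} gives a geometric classification in $(\PP^1)^{\times(d-1)}\times\PP^n$.

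\subsection*{Linear resolutions}
The pattern of equal coordinates in $X$ is a $d$-partite $d$-uniform clutter $C$, and we call $X$ a realization of $C$. We determine exactly what the clutter says about the ACM property. {\it Every} realization of $C$ is ACM if and only if the edge ideal of $C$ has a linear resolution (Theorem \ref{thm-clutter}). In that case the vertex covers of $C$ give the ideal of each realization. {\it Some} realization is ACM if and only if the simplicial complex generated by $C$ is Cohen--Macaulay (Corollary \ref{cor-some}).

\subsection*{Factors of higher dimension}
Theorem \ref{thm-sharp} shows that the geometric classification cannot be extended. The clutter and the Hilbert functions of all subsets of the projections decide the ACM property if and only if at most one factor has dimension greater than one. By Theorem \ref{thm-planes}, every instance of the problem occurs in a product of planes, and the vanishing of an arbitrarily large determinant can be encoded in $\PP^2\times\PP^2$. For general points the problem contains bipartite rigidity in the sense of \cite{KNN}, see Proposition \ref{pro-rigid}. We do not give a combinatorial description of that property.

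\subsection*{Related ideas}
For $d=2$ the set $X$ defines a union of lines with hyperplane section $X^\flat$, and our inequality amounts to Castelnuovo's bound for the genus of this curve. Describing multigraded modules by filtrations is familiar from Klyachko's work \cite{Kly}. The sets $Y_{(j)}$ of Section \ref{sec-line} occur in the algorithm of Cerlienco and Mureddu \cite{CM}. For subsets of $\{0,1\}^d$, the relevant combinatorics is that of lopsided, or ample, sets \cite{Law}. These were characterized by shifting in \cite{BR} and by standard monomials in \cite{RM}, and were recently extended to Cartesian products in \cite{ChM}. When all factors are lines, our criteria are close to these results. The new content concerns factors of arbitrary dimension.

\subsection*{Structure of the paper}
Section \ref{sec-pre} fixes the notation. The general characterization is proved in Section \ref{sec-main}. Section \ref{sec-line} deals with factors of dimension one, and Section \ref{sec-clutter} gives the application to linear resolutions. Section \ref{sec-wild} contains the results on factors of higher dimension.

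\section{Preliminaries}
\label{sec-pre}

Throughout, $\kk$ is an algebraically closed field of any characteristic.

\subsection{Sets of points}
Let $R=\kk[t_i,x_{i,1},\ldots,x_{i,n_i}\mid 1\le i\le d]$ be the $\ZZ^d$-graded coordinate ring of $\PP^{n_1}\times\cdots\times\PP^{n_d}$, and let $T=\kk[t_1,\ldots,t_d]$. For a finite set $X$ we write $I_X$ for its ideal, $A(X)=R/I_X$ for its coordinate ring and $H_X$ for its Hilbert function. We put $I_\emptyset=R$ and count the empty set as ACM.

We always choose coordinates so that no $t_i$ vanishes at a point under consideration. Setting $t_i=1$ places $X$ in $\Aff^N$ and defines $X^\flat\subseteq\PP^N$. Let $\kk^X$ be the space of functions on $X$. For $u\in\ZZ^d$, let $F_u(X)\subseteq\kk^X$ consist of the restrictions of polynomials that have degree at most $u_i$ in the $i$-th group of variables, for every $i$. Then
\[
A(X)=\bigoplus_{u\in\NN^d}F_u(X)\,t^u .
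\]
The space $F_u(X)$ does not change when an entry $u_i\ge |X|$ is increased, and it equals $\kk^X$ for large $u$. So $A(X)$ is a finitely generated torsion-free $T$-module of rank $|X|$. Consequently
\begin{equation}
\label{eq-free}
X\text{ is ACM}\iff A(X)\text{ is }T\text{-free}\iff A(X)\text{ has }|X|\text{ generators over }T.
\end{equation}

A {\it fiber in direction $i$} consists of all points of $X$ with prescribed coordinates outside the $i$-th factor. We regard it as a subset of $\PP^{n_i}$. The {\it level set in direction $i$} over $p\in\PP^{n_i}$ consists of the points of $X$ with $i$-th coordinate $p$. We regard it as a subset of the product of the other factors.

\subsection{Unions and intersections}
Two finite sets $Y,Y'$ in the same space {\it meet cleanly} if $I_Y+I_{Y'}=I_{Y\cap Y'}$. The exact sequence
\begin{equation}
\label{eq-MV}
0\to A(Y\cup Y')\to A(Y)\oplus A(Y')\to R/(I_Y+I_{Y'})\to 0
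\end{equation}
shows that
\begin{equation}
\label{eq-sub}
H_Y+H_{Y'}\ \ge\ H_{Y\cup Y'}+H_{Y\cap Y'},
\end{equation}
with equality in all degrees if and only if $Y$ and $Y'$ meet cleanly. Nested sets meet cleanly. In $\PP^1$ the converse holds, since two forms of positive degree never generate the unit ideal.

\subsection{Clutters and their realizations}
We identify a $d$-partite $d$-uniform clutter on nonempty parts $V_1,\ldots,V_d$ with a subset $C\subseteq V_1\times\cdots\times V_d$. Isolated vertices are allowed. The complement of $C$ in this product is denoted by $C^c$. A {\it realization} of $C$ is its image under injective maps $V_i\to\PP^{n_i}$, and we then identify $V_i$ with its image. Every finite set of points is a realization of a clutter whose parts are its projections.

Let $V=V_1\cup\cdots\cup V_d$. The {\it edge ideal} $I(C)\subseteq\kk[V]$ is generated by the monomials $v_1\cdots v_d$ with $(v_1,\ldots,v_d)\in C$. Its Alexander dual $I(C)^A$ is generated by the monomials of the {\it vertex covers}, the subsets of $V$ meeting every edge. By the theorem of Eagon and Reiner \cite{ER}, $I(C)$ has a linear resolution if and only if $\kk[V]/I(C)^A$ is Cohen--Macaulay.

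\section{The characterization in an arbitrary multiprojective space}
\label{sec-main}

\begin{definition}
For a finite set $X$, let $e(X)$ be the sum of $\delta(Y)$ over all directions $i$ and all fibers $Y$ of $X$ in direction $i$.
\end{definition}

Let $E^i_s\subseteq\kk^X$ be the space of functions whose restriction to each fiber in direction $i$ is a polynomial of degree at most $s$. Its dimension is the sum of $H_Y(s)$ over these fibers. Hence
\begin{equation}
\label{eq-e}
e(X)=\sum_{i=1}^d\sum_{s\ge0}\bigl(|X|-\dim E^i_s\bigr).
\end{equation}
We have $F_u(X)\subseteq E^i_{u_i}$. Equality holds when the entries $u_j$ with $j\ne i$ are large, because the indicator function of a fiber is a polynomial in the other groups of variables.

\begin{lemma}
\label{lem-basis}
Let $B$ be a set of monomials in the variables $x_{i,j}$ which restricts to a basis of $\kk^X$. The sum of their total degrees is at least $e(X)$. Equality holds if and only if $B$ is a $T$-basis of $A(X)$.
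\end{lemma}

\begin{proof}
Write $u(b)\in\NN^d$ for the multidegree of $b$, and let $B^i_s=\{b\in B\mid u(b)_i\le s\}$. This is a linearly independent subset of $E^i_s$. By \eqref{eq-e},
\[
\sum_{b\in B}\deg b=\sum_{i=1}^d\sum_{s\ge0}\bigl(|X|-|B^i_s|\bigr)\ \ge\ e(X),
\]
and equality holds if and only if $B^i_s$ spans $E^i_s$ for all $i$ and $s$.

Suppose equality holds. Since all these spaces are spanned by subsets of one basis, we get
\begin{equation}
\label{eq-int}
F_u(X)\subseteq\bigcap_{i=1}^dE^i_{u_i}=\operatorname{span}\{b\in B\mid u(b)\le u\}\subseteq F_u(X).
\end{equation}
So $\{b\mid u(b)\le u\}$ is a basis of $F_u(X)$ for every $u$. This says that $B$ is a $T$-basis of $A(X)$.

Conversely, let $B$ be a $T$-basis. Taking $u_i=s$ and all other entries of $u$ large shows that $B^i_s$ spans $E^i_s$.
\end{proof}

\begin{theorem}
\label{thm-main}
Every finite set $X\subseteq\PP^{n_1}\times\cdots\times\PP^{n_d}$ satisfies $\delta(X^\flat)\ge e(X)$. The set $X$ is ACM if and only if
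\[
\delta(X^\flat)=e(X).
\]
\end{theorem}

\begin{proof}
A monomial basis of $\kk^X$ has at most $H_{X^\flat}(s)$ elements of total degree at most $s$. Choosing the basis degree by degree attains all of these bounds. Thus $\delta(X^\flat)$ is the smallest possible sum of degrees of a monomial basis. Lemma \ref{lem-basis} gives the inequality, and shows that $A(X)$ is free in the case of equality.

Suppose $A(X)$ is free. The monomials in the $x_{i,j}$ generate it over $T$, so by Nakayama's lemma some of them form a $T$-basis. They restrict to a basis of $\kk^X$, and their degrees add up to $e(X)$ by Lemma \ref{lem-basis}. Hence $\delta(X^\flat)\le e(X)$.
\end{proof}

With two factors, the ACM property says that separately polynomial functions are jointly polynomial, with the same degrees.

\begin{corollary}
\label{cor-two}
A finite set $X\subseteq\PP^m\times\PP^n$ is ACM if and only if $F_{(a,b)}(X)=E^1_a\cap E^2_b$ for all $a,b\ge0$.
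\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq-int}. Conversely, any two filtrations of a vector space have a common adapted basis. Under the stated condition, such a basis for $E^1$ and $E^2$ gives a $T$-basis of $A(X)$.
\end{proof}

\begin{remark}
The same proof applies to a zero-dimensional subscheme $X$. One replaces $\kk^X$ by its affine coordinate ring and $|X|$ by its length, defines $E^i_s$ as the union of the $F_u(X)$ with $u_i=s$, and defines $e(X)$ by \eqref{eq-e}. For fat points and $d\ge2$, a fiber $Y$ in direction $i$ contributes
\[
\sum_{r\ge0}\binom{N-n_i+r-1}{r}\,\delta(Y^{[r]})
\]
to $e(X)$. Here $Y^{[r]}\subseteq\PP^{n_i}$ is the fat point scheme with all multiplicities lowered by $r$, or to zero if they are smaller than $r$. This is seen by expanding in monomials of the other $N-n_i$ affine coordinates, centered at the fiber.
\end{remark}

\section{Factors of dimension one}
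\label{sec-line}

Let $d\ge2$, and let $Y_1,\ldots,Y_r$ be finite subsets of $\PP'=\PP^{n_2}\times\cdots\times\PP^{n_d}$. Write $R'$ and $T'$ for the rings $R$ and $T$ belonging to $\PP'$. Let $\mcL$ be the smallest family that contains $\emptyset,Y_1,\ldots,Y_r$ and is closed under union and intersection. For $1\le j\le r$, let $Y_{(j)}$ be the set of points lying in at least $j$ of the $Y_v$. For $W\subseteq\{1,\ldots,r\}$, put $Y^W=\bigcup_{v\notin W}Y_v$.

\begin{theorem}
\label{thm-line}
Let $p_1,\ldots,p_r\in\PP^1$ be distinct, and let $X=\bigcup_v\{p_v\}\times Y_v$. The following are equivalent.
\begin{enumerate}
\item $X$ is ACM.
\item All $Y_{(j)}$ are ACM, and $\sum_vH_{Y_v}=\sum_jH_{Y_{(j)}}$.
\item All members of $\mcL$ are ACM, and any two of them meet cleanly.
\item For every $m$ and all distinct $q_1,\ldots,q_r\in\PP^m$, the set $X'=\bigcup_v\{q_v\}\times Y_v$ is ACM.
\end{enumerate}
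If they hold and $I_W$ denotes the ideal of $\{q_v\mid v\in W\}$, then
\begin{equation}
\label{eq-ideal}
I_{X'}=\sum_{W}I_W\,I_{Y^W}.
\end{equation}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$. Let $t_1,x$ be the coordinates of $\PP^1$, with $p_v=(1:c_v)$. Let $N_j\subseteq\bigoplus_vA(Y_v)$ be the $R'$-submodule generated by the vectors $(c_1^a,\ldots,c_r^a)$ with $0\le a<j$. The part of $A(X)$ of degree $j-1$ in the first factor is $N_j$, and multiplication by $t_1$ is the inclusion $N_j\subseteq N_{j+1}$. By Lagrange interpolation, $N_r=\bigoplus_vA(Y_v)$. Therefore
\begin{equation}
\label{eq-layers}
A(X)/t_1A(X)=\bigoplus_{j=1}^rN_j/N_{j-1}=\bigoplus_{j=1}^r x^{j-1}R'/J_j ,
\end{equation}
where $J_j$ consists of those $g$ for which some polynomial $gx^{j-1}+(\text{lower terms in }x)$, with coefficients in $R'$, vanishes on $X$. In particular
\begin{equation}
\label{eq-sum}
\sum_vH_{Y_v}=\sum_jH_{R'/J_j}.
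\end{equation}

Over a point of $Y_{(j)}$, such a polynomial has $j$ roots and degree less than $j$. Hence $J_j\subseteq I_{Y_{(j)}}$. The $T'$-ranks of the modules $R'/J_j$ add up to $\sum_v|Y_v|=\sum_j|Y_{(j)}|$. It follows that each $I_{Y_{(j)}}/J_j$ is a torsion $T'$-module.

Now $X$ is ACM if and only if all $R'/J_j$ are $T'$-free. This happens if and only if $J_j=I_{Y_{(j)}}$ and $Y_{(j)}$ is ACM for all $j$. By \eqref{eq-sum}, this is condition (2).

$(2)\Rightarrow(3)$. Let $L,L'\in\mcL$. We may assume both are nonempty. Start with a list containing $k$ copies of each $Y_v$. An {\it exchange} replaces two entries of the list by their union and their intersection. For large $k$, some exchanges produce a list having $L$ and $L'$ as two of its entries: write them as expressions in the $Y_v$ and use a new copy for each occurrence.

Exchange $L$ and $L'$, and then keep exchanging incomparable entries. Each of the latter steps increases the sum of the squares of the cardinalities, so we reach a chain. The number of entries containing a given point never changes. Thus the final list consists of $k$ copies of each $Y_{(j)}$.

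By \eqref{eq-sub}, no exchange increases the sum of the Hilbert functions. By (2), the first and last sums agree. So every exchanged pair meets cleanly, and in particular $L$ and $L'$ do. For such a pair, \eqref{eq-MV} shows that both sets are ACM if their union and intersection are. Going backwards from the final list, we find that every entry of every list is ACM.

$(3)\Rightarrow(4)$. Let $R$ be the coordinate ring of $\PP^m\times\PP'$, and let $J\subseteq I_{X'}$ be the right side of \eqref{eq-ideal}. Choose a maximal chain
\[
\emptyset=L_0\subsetneq L_1\subsetneq\cdots\subsetneq L_s=Y_1\cup\cdots\cup Y_r
\]
in $\mcL$. The set $L_{a-1}\cup(Y_v\cap L_a)$ belongs to $\mcL$, so it is $L_{a-1}$ or $L_a$. Thus $L_a\setminus L_{a-1}$ is contained in $Y_v$ or disjoint from it. Let $W_a$ be the set of indices $v$ of the first kind. Then
\[
|X'|=\sum_a|W_a|\cdot|L_a\setminus L_{a-1}|.
\]
The module $M_a=I_{L_{a-1}}/I_{L_a}$ is the kernel of the surjection $A(L_a)\to A(L_{a-1})$. By (3) it is $T'$-free of rank $|L_a\setminus L_{a-1}|$.

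The ideals $I_{L_a}\cdot(R/J)$ filter $R/J$. The last one is zero, by the term $W=\emptyset$ of $J$. Since $Y^{W_a}\cap L_a\subseteq L_{a-1}$, condition (3) gives
\[
I_{L_{a-1}}\subseteq I_{Y^{W_a}}+I_{L_a}.
\]
Hence $I_{W_a}$ annihilates the $a$-th quotient of the filtration. This quotient is therefore an image of $A(\{q_v\mid v\in W_a\})\otimes_\kk M_a$, which is $T$-free of rank $|W_a|\cdot|L_a\setminus L_{a-1}|$. So $R/J$ has $|X'|$ generators over $T$. It maps onto $A(X')$, which has rank $|X'|$. Thus the two modules are equal and free. This proves (4) and \eqref{eq-ideal}.

The implication $(4)\Rightarrow(1)$ is trivial.
\end{proof}

The following statement was proved for two factors by Favacchio and Migliore \cite{FM}, who proposed it for any number of factors. Its hypothesis is their {\it inclusion property}.

\begin{corollary}
\label{cor-incl}
Let $X\subseteq\PP^{n_1}\times\cdots\times\PP^{n_d}$ be finite. If the level sets in some direction are ACM and totally ordered by inclusion, then $X$ is ACM.
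\end{corollary}

\begin{proof}
The level sets satisfy condition (3) of Theorem \ref{thm-line}.
\end{proof}

\begin{corollary}
\label{cor-gale}
Let $X\subseteq\PP^1\times\PP^n$ realize a bipartite graph. Suppose that every subset $U\subseteq V_2$ has $H_U(s)=\min\{|U|,\binom{n+s}{n}\}$, as is the case for general points. Let $a_1,\ldots,a_r$ be the degrees of the vertices in $V_1$. Let $b_1\ge b_2\ge\cdots$ be the degrees in $V_2$, followed by zeros. Then $X$ is ACM if and only if
\[
b_1+\cdots+b_M=\sum_{v=1}^r\min\{a_v,M\}\qquad\text{for all }M=\tbinom{n+s}{n},\ s\ge0.
\]
\end{corollary}

\begin{proof}
The partition $(|Y_{(j)}|)_j$ is conjugate to $(b_i)_i$. Hence $\sum_j\min\{|Y_{(j)}|,M\}=b_1+\cdots+b_M$. Now use condition (2) of Theorem \ref{thm-line}.
\end{proof}

\begin{example}
\label{exa-eight}
Take five points $y_1,\ldots,y_5\in\PP^2$, no four on a line. Let $X\subseteq\PP^1\times\PP^2$ have the two level sets $Y_1=\{y_1,y_2,y_3,y_4\}$ and $Y_2=\{y_1,y_2,y_3,y_5\}$. Both have Hilbert function $1,3,4,4,\ldots$, and their union has Hilbert function $1,3,5,5,\ldots$. So $X$ is ACM if and only if $Y_1\cap Y_2$ has Hilbert function $1,3,3,\ldots$, that is, if and only if $y_1,y_2,y_3$ are not collinear. The clutter is the same in both cases. So is $H_X$, since $H_X(0,s)=H_{Y_1\cup Y_2}(s)$ and $H_X(a,s)=H_{Y_1}(s)+H_{Y_2}(s)$ for $a\ge1$.
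\end{example}

Theorem \ref{thm-line} tests intersections in $\PP'$. Lemma \ref{lem-basis} allows us to test them in one factor at a time.

\begin{definition}
Let $n_i=1$ and let $p\neq q$ be points of the $i$-th factor. The {\it shift} of $X$ at $(p,q)$ replaces the level set over $p$ by the union of the level sets over $p$ and $q$, and the level set over $q$ by their intersection.

For $j\ne i$, fix the coordinates outside the factors $i$ and $j$. This gives a pair of fibers in direction $j$, one over $p$ and one over $q$, possibly empty. The shift is {\it clean} if all such pairs meet cleanly in $\PP^{n_j}$, for all $j\neq i$.
\end{definition}

\begin{proposition}
\label{pro-shift}
Let $X'$ be a shift of $X$. Then $X$ is ACM if and only if the shift is clean and $X'$ is ACM.
\end{proposition}

\begin{proof}
We may take $i=1$. The fibers in direction $1$ keep their cardinalities, and hence their $\delta$-invariants. In the other directions, pairs of fibers are replaced by their unions and intersections. By \eqref{eq-sub} we have $e(X)\le e(X')$, with equality if and only if the shift is clean.

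The sets $Y_{(j)}$ are the same for $X$ and $X'$. If one of them is not ACM, then neither $X$ nor $X'$ is ACM. Otherwise choose a monomial $T'$-basis $B_j$ of each $A(Y_{(j)})$, and let $B=\bigcup_jx^{j-1}B_j$. This set has $|X|$ elements. It is independent on $X$, because in a linear relation with highest power $x^{j-1}$ the coefficient of that power vanishes on $Y_{(j)}$. The same holds on $X'$. Let $e^\ast$ be the sum of the degrees in $B$. Lemma \ref{lem-basis} gives
\[
e(X)\le e(X')\le e^\ast .
\]
If $e(X)=e^\ast$, then $X$ is ACM by the same lemma. If $X$ is ACM, then $J_j=I_{Y_{(j)}}$ in \eqref{eq-layers}, so $B$ is a $T$-basis of $A(X)$ and $e(X)=e^\ast$. Likewise $X'$ is ACM if and only if $e(X')=e^\ast$. The assertion follows.
\end{proof}

Now let $X\subseteq(\PP^1)^{\times(d-1)}\times\PP^n$, and order its projections $V_1,\ldots,V_{d-1}$. Call a subset of $V_1\times\cdots\times V_d$ {\it shifted} if its level sets decrease along each of these orders. A shift with $p<q$ which changes the set moves points to earlier positions. So repeating such shifts always leads to a shifted set.

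\begin{theorem}
\label{thm-tame}
For a finite set $X\subseteq(\PP^1)^{\times(d-1)}\times\PP^n$, the following are equivalent.
\begin{enumerate}
\item $X$ is ACM.
\item Every sequence of shifts starting at $X$ consists of clean shifts.
\item Some sequence of clean shifts takes $X$ to a shifted set.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{pro-shift} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear. The level sets of a shifted set in direction $1$ are nested and shifted. So shifted sets are ACM, by Corollary \ref{cor-incl} and induction on $d$. Proposition \ref{pro-shift} now gives $(3)\Rightarrow(1)$.
\end{proof}

\section{Applications to linear resolutions}
\label{sec-clutter}

Shifts make sense for clutters, in each of the $d$ parts. The equivalence of (1) and (2) below is stated in \cite{FGM,Nem}, and we include a proof. Condition (4) takes the place of the criterion in \cite[Proposition 5.2]{Nem}.

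\begin{theorem}
\label{thm-clutter}
Let $C$ be a nonempty $d$-partite $d$-uniform clutter with $d\ge2$. The following are equivalent.
\begin{enumerate}
\item $I(C)$ has a linear resolution.
\item Some realization of $C$ in $(\PP^1)^{\times d}$ is ACM.
\item Every realization of $C$, in every multiprojective space, is ACM.
\item Neither $C$ nor any clutter obtained from it by shifts has two edges which differ in exactly two parts and whose union contains no third edge.
\end{enumerate}
In this case every realization $X$ satisfies
\begin{equation}
\label{eq-cover}
I_X=\sum_{D\text{ a vertex cover of }C}I_{D\cap V_1}\cdots I_{D\cap V_d}.
\end{equation}
\end{theorem}

\begin{proof}
To get (3) from (2), apply Theorem \ref{thm-line}(4) to each factor in turn. The converse is trivial. Two fibers in $\PP^1$ meet cleanly exactly when they are nested. So a set in $(\PP^1)^{\times d}$ admits a shift which is not clean exactly when its clutter has two edges as in (4). Hence $(2)\Leftrightarrow(4)$ by Theorem \ref{thm-tame}.

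Next we show by induction on $d$ that (2) implies \eqref{eq-cover}. The formula is clear for $d=1$ and for the empty clutter, and its right side always lies in $I_X$. Moving $V_1$ to $\PP^1$ gives an ACM set by (3), so \eqref{eq-ideal} applies to $X$. For $W\subseteq V_1$, the set $Y^W$ realizes the clutter
\[
C_W=\{f\in V_2\times\cdots\times V_d\mid (v,f)\in C\text{ for some }v\notin W\}.
\]
This clutter satisfies (2), by Theorem \ref{thm-line}(3) for a realization of $C$ in $(\PP^1)^{\times d}$. If $D'$ is a vertex cover of $C_W$, then $W\cup D'$ is a vertex cover of $C$. Substituting the formula for $I_{Y^W}$ into \eqref{eq-ideal} proves \eqref{eq-cover}.

Finally, let $X$ be a realization in $(\PP^1)^{\times d}$, with coordinates $t_i,x_i$, and let $J\subseteq I_X$ be the right side of \eqref{eq-cover}. The ring $S=\kk[V]/I(C)^A$ has dimension $|V|-d$ and multiplicity $|C|$. Identifying all variables of $V_i$ with $x_i$, for every $i$, divides $S$ by $|V|-d$ linear forms. The quotient is the Artinian ring $R/(J+(t_1,\ldots,t_d))$. A standard graded ring is Cohen--Macaulay exactly when its quotient by a linear system of parameters has length equal to the multiplicity \cite[Section 4.7]{BH}. So (1) holds if and only if this quotient has length $|C|$.

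If it does, then $A(X)$ has $|X|$ generators over $T$, and $X$ is ACM by \eqref{eq-free}. If $X$ is ACM, then $J=I_X$ and the length is $|C|$.
\end{proof}

\begin{example}
Fl{\o}ystad's example from \cite{FGM-cor} is
\[
C=\{0000,\,1000,\,1100,\,1110,\,1111,\,0111,\,0011,\,0001\}\subseteq\{0,1\}^4 .
\]
It has the $(\star_4)$-property. After the shift at $(0,1)$ in the first part, the edges beginning with $1$ are $1000$ and $1111$. The same shift in the second part turns them into $1000$ and $1011$. So condition (4) fails.
\end{example}

\section{Factors of higher dimension}
\label{sec-wild}

Let $Q=V_1\times\cdots\times V_d$, so that $\kk^Q=\kk^{V_1}\otimes\cdots\otimes\kk^{V_d}$. For $C\subseteq Q$, let $K\subseteq\kk^Q$ be the space of functions vanishing on $C$. A {\it flag} is a chain of subspaces which includes zero and the whole space.

\begin{definition}
Let a flag be given in each $\kk^{V_i}$. The clutter $C$ {\it splits} for these flags if some linear projection of $\kk^Q$ onto $K$ maps every product $W_1\otimes\cdots\otimes W_d$ of their members into itself.
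\end{definition}

\begin{lemma}
\label{lem-split}
A realization $X$ of $C$ is ACM if and only if $C$ splits for the flags $(F_s(V_i))_{s\in\ZZ}$.
\end{lemma}

\begin{proof}
The $T$-module $A(Q)=\bigotimes_iA(V_i)$ is free. So $A(X)$ is free if and only if the kernel $\bigoplus_u(K\cap F_u(Q))t^u$ of $A(Q)\to A(X)$ is a graded direct summand. The $T$-linear endomorphisms of $A(Q)$ of degree zero are the linear endomorphisms of $\kk^Q$ preserving all the spaces $F_u(Q)=\bigotimes_iF_{u_i}(V_i)$.
\end{proof}

\begin{corollary}
\label{cor-some}
A nonempty clutter $C$ has an ACM realization if and only if the simplicial complex whose facets are the edges of $C$ is Cohen--Macaulay over $\kk$.
\end{corollary}

\begin{proof}
Realize each $V_i$ by linearly independent points. Then $A(X)$ is the Stanley--Reisner ring of the complex, and the flags are $0\subseteq\kk\cdot1\subseteq\kk^{V_i}$. These are part of the flags of every realization. Now apply Lemma \ref{lem-split}.
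\end{proof}

\begin{lemma}
\label{lem-match}
Let $d=2$, and let $C^c$ consist of pairwise disjoint edges $(v_l,v'_l)$. Let $W$ and $W'$ be the largest proper members of the two flags. Let $a_l\in\kk^{V_1}/W$ and $b_l\in\kk^{V_2}/W'$ be the classes of the indicator functions of $v_l$ and $v'_l$, and assume they are nonzero. Then $C$ splits if and only if the tensors $a_l\otimes b_l$ are linearly independent.
\end{lemma}

\begin{proof}
Regard $\kk^Q$ as a space of matrices. Every nonzero row or column of a matrix in $K$ is a multiple of one of the indicator functions. So $K$ meets each of $W\otimes\kk^{V_2}$ and $\kk^{V_1}\otimes W'$ in zero. Their sum $U$ contains every proper product of members of the flags. Hence a projection onto $K$ preserves all products if and only if it vanishes on $U$. Such a projection exists if and only if $K\cap U=0$, which is the stated condition.
\end{proof}

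\begin{example}
\label{exa-cross}
Let $V_1=\{(1:c_l:c_l^2)\}$ and $V_2=\{(1:c'_l:{c'_l}^2)\}$, for $l=1,\ldots,5$, each consist of five distinct points on a conic. Remove the pairs with indices $(1,1),\ldots,(4,4)$ from $V_1\times V_2$. This leaves a set $X$ of $21$ points in $\PP^2\times\PP^2$.

Here $W=F_1(V_1)$ consists of the polynomials of degree at most two in $c$. It is the common kernel of the two functionals
\[
f\longmapsto\sum_{l}\frac{c_l^{\,a}f(c_l)}{\prod_{m\ne l}(c_l-c_m)},\qquad a=0,1.
\]
So $a_l$ is proportional to $(1,c_l)$, and likewise $b_l$ to $(1,c'_l)$. The four tensors are dependent exactly when a M\"obius transformation sends $c_l$ to $c'_l$ for $l\le4$. Therefore $X$ is ACM if and only if $(c_1,\ldots,c_4)$ and $(c'_1,\ldots,c'_4)$ have different cross ratios. In all cases a subset $U$ of $V_1$ or $V_2$ has Hilbert function $\min\{|U|,2s+1\}$.
\end{example}

\begin{theorem}
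\label{thm-sharp}
Let $d\ge2$, and let $\rho$ be the number of factors of $\PP^{n_1}\times\cdots\times\PP^{n_d}$ with $n_i\ge2$. The ACM property of finite subsets $X$ of this space is determined
\begin{enumerate}
\item by the clutter of $X$ if and only if $\rho=0$;
\item by the Hilbert function $H_X$ if and only if $\rho=0$;
\item by the clutter together with the Hilbert functions of all subsets of the projections $V_i$ if and only if $\rho\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
A linear embedding of a factor does not change $A(X)$. Taking the product with a point of a new factor adjoins a variable. So Examples \ref{exa-eight} and \ref{exa-cross} prove that the conditions on $\rho$ are necessary. In (1) and (3) they are sufficient by Theorem \ref{thm-tame} and \eqref{eq-sub}.

For (2), let $X,X'\subseteq(\PP^1)^{\times d}$ have the same Hilbert function, and let $X'$ be ACM. Then $A(X')$ has a $T$-basis $\{x^u\mid u\in D\}$, where $D\subseteq\NN^d$ and $|D|=|X'|=|X|$. For each of the finitely many minimal $u\notin D$ we have $H_X(u)<\dim R_u$. So $I_X$ contains a nonzero form $f_u$ of degree $u$. Choose coordinates so that no $f_u$ vanishes at the point $t_1=\cdots=t_d=0$. Modulo the $t_i$, the form $f_u$ is then a nonzero multiple of $x^u$. Hence the monomials $x^u$ with $u\in D$ generate $A(X)$ over $T$, and $X$ is ACM by \eqref{eq-free}.
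\end{proof}

We now show that planes can imitate all other factors. The auxiliary sets in the next lemma are hypersurface configurations in the sense of \cite{GHMN}.

\begin{lemma}
\label{lem-plane}
Let $V$ be a finite set. Let $(W_s)_{s\in\ZZ}$ be an increasing sequence of subspaces of $\kk^V$, zero for $s\le0$ and equal to $\kk^V$ for large $s$. Assume that $W_1$ contains a nowhere vanishing function, and that $\xi W_s\subseteq W_{s+1}$ for all $s$ and some injective $\xi:V\to\kk$. Embed $V$ in $\Aff^2\subseteq\PP^2$ by $v\mapsto(\xi(v),0)$.

Then there are a finite set $Z\subseteq\Aff^2\setminus V$, an integer $c$ and a nowhere vanishing $h\in\kk^V$ such that $(I_Z)_{c+s}$ restricts to $hW_s$ on $V$ for all $s$. Both $c$ and $H_Z$ can be taken to depend only on the dimensions of the $W_s$.
\end{lemma}

\begin{proof}
Choose a basis $w_1,\ldots,w_m$ of $\kk^V$ and integers $s_a\ge1$ such that $W_s$ is spanned by the $w_a$ with $s_a\le s$. We may take $w_1\in W_1$ nowhere vanishing. After adding multiples of $w_1$, all $w_a$ are nowhere vanishing.

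Put $D=m+1+\max_a s_a$. Let $h_a$ be a general form of degree $D-s_a$ with values $1/w_a$ on $V$. In degrees greater than $m$, the forms vanishing on $V$ embed $\PP^2\setminus V$. By Bertini's theorem the curves $h_a=0$ meet pairwise transversally, inside $\Aff^2\setminus V$, and no three have a common point. Let $Z$ be the set of their pairwise intersection points.

We claim that $I_Z$ is generated by the forms $g_a=\prod_{b\ne a}h_b$. This is clear for $m=1$. For $m>1$, let $Z'$ be the set defined by the first $m-1$ curves. A form in $I_Z$ vanishes on the reduced complete intersection $g_m=h_m=0$, so it equals $\alpha g_m+\beta h_m$. On $Z'$ the form $g_m$ vanishes and $h_m$ does not, so $\beta\in I_{Z'}$. Thus $I_Z=(g_m)+h_mI_{Z'}$, and the claim follows by induction. The two summands intersect in $(g_mh_m)$, so $H_Z$ depends only on the degrees.

Let $h$ be the restriction of $h_1\cdots h_m$ to $V$, and let $c=\sum_a\deg h_a-D$. Then $g_a$ has degree $c+s_a$ and restricts to $hw_a$. So the restriction of $(I_Z)_{c+s}$ is spanned by the functions $h\xi^jw_a$ with $j+s_a\le s$. They span $hW_s$.
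\end{proof}

\begin{theorem}
\label{thm-planes}
\begin{enumerate}
\item Let $X$ realize $C$ in $\PP^{n_1}\times\cdots\times\PP^{n_d}$. There are finite sets $V_i^+\subseteq\PP^2$, containing copies of the $V_i$, such that
\[
X^+=(V_1^+\times\cdots\times V_d^+)\setminus C^c\ \subseteq(\PP^2)^{\times d}
\]
is ACM if and only if $X$ is.
\item Let $M$ be an $r\times r$ matrix having neither $0$ nor $1$ as an eigenvalue, and let $\lambda\in\kk\setminus\{0,1\}$. There is a finite set in $\PP^2\times\PP^2$ which is ACM if and only if $\det(M-\lambda)\ne0$. Its clutter depends only on $r$. So do the Hilbert functions of all sets built by unions and intersections from its fibers in either direction.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose each $\kk^{V_i}$ has a flag as in Lemma \ref{lem-plane}. Put $V_i^+=V_i\cup Z_i$, and define $X^+$ as above. We first show that $X^+$ is ACM if and only if $C$ splits for the given flags.

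Extend functions on $V_i$ by zero to $V_i^+$. By Lemma \ref{lem-plane}, the flag $F_s(V_i^+)\cap\kk^{V_i}$ is the given flag multiplied by a nowhere vanishing function. Such multiplications preserve $K$, so they do not affect splitting. The functions on $\prod_iV_i^+$ vanishing on $X^+$ again form $K$. A projection that splits $X^+$ therefore restricts to one that splits $C$. Conversely, for each $i$ there is a projection $\pi_i:\kk^{V_i^+}\to\kk^{V_i}$ preserving the flag $F_s(V_i^+)$. If $\pi$ splits $C$, then $\pi\circ(\pi_1\otimes\cdots\otimes\pi_d)$ splits $X^+$. Lemma \ref{lem-split} gives the claim.

For (1), take $W_s=F_{s-1}(V_i)$, and let $\xi$ be a general linear function on $\Aff^{n_i}$.

For (2), let $V_1$ and $V_2$ be copies of $\{1,\ldots,4r\}$, divided into four blocks of size $r$, and let $C^c$ be the diagonal. On the four blocks, let $a_l\in\kk^2$ be $(1,0)$, $(0,1)$, $(1,1)$ and $(1,\lambda)$. On the same blocks, let the $b_l$ be general bases of the subspaces
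\[
\{(z,0)\},\quad\{(0,z)\},\quad\{(z,z)\},\quad\{(z,Mz)\}
\]
of $\kk^r\oplus\kk^r$. These subspaces are pairwise complementary. By Rado's theorem on independent transversals \cite{Rado}, any $2r$ of the $b_l$ are independent. Let $W$ and $W'$ be the spaces of linear relations among the $a_l$ and among the $b_l$. Each vector lies in the span of the others, so both spaces contain nowhere vanishing functions. Thus Lemma \ref{lem-plane} applies to the flags $0\subset W\subset\kk^{V_1}$ and $0\subset W'\subset\kk^{V_2}$, with any injective $\xi$.

A linear relation among the $a_l\otimes b_l$ is a solution of
\[
(1,0)\otimes(z_1,0)+(0,1)\otimes(0,z_2)+(1,1)\otimes(z_3,z_3)+(1,\lambda)\otimes(z_4,Mz_4)=0 .
\]
Two components of this equation determine $z_1$ and $z_2$. The other two are $z_3+Mz_4=0$ and $z_3+\lambda z_4=0$. By Lemma \ref{lem-match}, $X^+$ is ACM if and only if $\lambda$ is not an eigenvalue of $M$.

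The sets built from fibers have the form $Z_i\cup U$ with $U\subseteq V_i$. Their Hilbert functions are determined by $c$, by $H_{Z_i}$ and by the dimension of the restriction of $W$ or $W'$ to $U$. This dimension is determined by the ranks of the subsets of the $a_l$ or the $b_l$. All these data depend only on $r$.
\end{proof}

We close with the connection to rigidity. Let $X\subseteq\PP^m\times\PP^n$ realize a bipartite graph $C$. Represent $v\in V_1$ by $p_v\in\kk^{m+1}$ and $w\in V_2$ by $q_w\in\kk^{n+1}$, with first coordinates $1$. A {\it motion} consists of linear forms $\alpha_v$ on $\kk^{n+1}$ and $\beta_w$ on $\kk^{m+1}$ such that $\alpha_v(q_w)=\beta_w(p_v)$ for all edges $(v,w)$. It is {\it trivial} if $\alpha_v=\phi(p_v,\cdot)$ and $\beta_w=\phi(\cdot,q_w)$ for one bilinear form $\phi$. The realization is {\it rigid} if all motions are trivial. For general points this is the bipartite rigidity of Kalai, Nevo and Novik \cite{KNN}.

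\begin{proposition}
\label{pro-rigid}
Suppose that the fiber over each vertex spans its projective space, and that $V_1$ and $V_2$ impose independent conditions on quadrics. Then $X$ is ACM if and only if it is rigid.
\end{proposition}

\begin{proof}
Since the fibers span, motions correspond bijectively to the functions in $E^1_1\cap E^2_1$. The trivial ones correspond to $F_{(1,1)}(X)$. So rigidity is the condition of Corollary \ref{cor-two} in degree $(1,1)$. We show that it implies the conditions in all other degrees.

If $a\ge2$, then $F_a(V_1)=\kk^{V_1}$, so $F_{(a,b)}(X)=E^2_b$ and the condition holds. The case $b\ge2$ is symmetric. Let $a,b\le1$ and $f\in E^1_a\cap E^2_b$. By rigidity, $f$ is given by a polynomial $\phi(x,y)$ which is affine in each group of variables. If $a=0$, then $\phi(\cdot,q_w)$ is constant on a spanning fiber, and hence constant. The points $q_w$ span, so $\phi$ does not involve $x$. Likewise it does not involve $y$ if $b=0$. Thus $f\in F_{(a,b)}(X)$.
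\end{proof}

\end{document}
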